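# Craig, Craig-Lyndon and Access Interpolation within the Guarded and the Two-Variable Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The guarded fragment and the two-variable fragment of first-order logic lack the Craig interpolation property. It is, however, known to be decidable whether two given formulas have a Craig interpolant within the fragment. We answer two questions that this leaves open. First, if such an interpolant exists, then one of elementary size exists and can be computed in elementary time. It is extracted from a communication protocol between a model of the first formula and a countermodel of the second. Second, for both fragments it is undecidable whether a Craig-Lyndon interpolant exists within the fragment, and the same holds for guarded access interpolants. This is so even for inputs that have a fixed small Craig interpolant. Respecting polarities thus turns an elementary size bound into the absence of any computable bound.

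## 1 Introduction

If a first-order formula $F$ entails a formula $G$, Craig's theorem [7] provides a formula $H$ over their common vocabulary with $F\models H\models G$. Lyndon [19] showed that $H$ can also be made to respect the polarities of predicate occurrences. Access interpolation [4] adds constraints on the binding patterns of relativized quantifiers. All three forms serve query reformulation. Let $Q$ be a query and $\Sigma$ a set of constraints, and let primes indicate renaming of the predicates outside a target vocabulary. The reformulations of $Q$ are then the interpolants of
$$\Sigma\land Q\quad\text{and}\quad\Sigma'\to Q'.$$
Polarity conditions make a reformulation monotone, and binding patterns make it executable. Wernhard [20] showed how Craig-Lyndon interpolants and access interpolants are extracted from the clausal tableaux of first-order provers.

Such methods do not keep the result inside a decidable logic. Yet if the inputs belong to a decidable fragment, one usually wants the interpolant there too, so that reasoning can continue with it. The two principal fragments are the guarded fragment GF [1] and the two-variable fragment FO². In both there are valid implications without an interpolant in the fragment [10, 13].

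Jung and Wolter [13] proved that for both fragments the existence of a Craig interpolant is nevertheless decidable. Their argument uses compactness and yields the interpolant only by enumeration. Elementary constructions have since been found for description logics and hybrid modal logics [11, 12]. To our knowledge, no elementary bound was known for GF or FO², and the existence problem was open for the two stronger forms of interpolation.

We obtain the following results.

1. **Craig interpolants are elementary.** If two formulas of GF or FO² have a Craig interpolant within the fragment, they have one of at most sixfold exponential size (Theorem 2). We do not claim that the height six is optimal.
2. **Craig-Lyndon interpolation is undecidable.** For both fragments it is undecidable whether a Craig-Lyndon interpolant exists within the fragment. The same holds for guarded access interpolants (Theorem 12).
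3. **No computable bound.** Hence no computable function bounds the size of the smallest such interpolant (Corollary 16).

After the notation in Sect. 2, the paper has two independent parts. Sections 3–7 treat Craig interpolation: the general construction is in Sects. 3 and 4, and its core lemma is proven for GF in Sect. 5 and for FO² in Sect. 6. Sections 8 and 9 treat Craig-Lyndon and access interpolation. Each part ends with a discussion of related work, and Sect. 10 concludes.

## 2 Notation and Basic Terminology

We use first-order logic with equality, which counts as a logical symbol. Predicates have positive arity. There are no constants or function symbols. An occurrence is *positive* (*negative*) if it lies under an even (odd) number of negations, where $A\to B$ is read as $\lnot A\lor B$.

A *fact* of a structure is a true atom $p(\bar a)$. It is a *$\sigma$-fact* if $p$ belongs to the set $\sigma$ of predicates. The *atomic $\sigma$-type* of a tuple specifies the equalities and $\sigma$-facts among its entries.

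**FO²** consists of the formulas with variables $x,y$ only and predicates of arity at most two. In **GF** all quantifications have the form $\exists\bar y\,(\alpha\land\varphi)$ or $\forall\bar y\,(\alpha\to\varphi)$. Here the *guard* $\alpha$ is a predicate atom or an equation $y=y$, and it contains $\bar y$ and all free variables of $\varphi$. Both fragments have the finite model property, and entailment in them is decidable in elementary time [8, 9].

The *size* of a formula is its number of symbols, written without sharing of subformulas. A quantity is *$h$-fold exponential* in $n$ if it is bounded by a tower of $h$ twos topped by a polynomial in $n$.

**Definition 1 (Interpolants within a Fragment).** Let $L$ be GF or FO², and let $F,G\in L$ have the same free variables $\bar x$. A *Craig interpolant within $L$* is a formula $H\in L$ with free variables among $\bar x$ such that $F\models H\models G$ and every predicate of $H$ occurs in both $F$ and $G$. It is a *Craig-Lyndon interpolant* if each predicate occurs in $H$ only in polarities in which it occurs in both $F$ and $G$.

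## 3 Interpolant Extraction from Protocols

**Theorem 2 (Elementary Craig Interpolation).** *Let $L$ be GF or FO². If $F,G\in L$ of total size $n$ have a Craig interpolant within $L$, then they have one whose size is sixfold exponential in $n$. Such an interpolant can be computed in elementary time.*

The last claim follows from the first by exhaustive search. To prove the first, put $F_0=F$ and $F_1=\lnot G$. Let $\sigma$ be the set of common predicates, and let $L(\sigma)$ be the set of $L$-formulas over $\sigma$. A *model of side $s$*, for $s\in\{0,1\}$, is a countable structure $\mathfrak M_s$ together with values for $\bar x$ that satisfy $F_s$.

Consider two parties, where party $s$ holds a model of side $s$. A *protocol* of cost $c$ is a binary tree of depth at most $c$. Each inner node belongs to one party, which selects a child depending only on its own model. Each leaf carries an $L(\sigma)$-formula with free variables among $\bar x$. The protocol is *separating* if, for all $\mathfrak M_0,\mathfrak M_1$, the formula at the leaf reached is true in $\mathfrak M_0$ and false in $\mathfrak M_1$. The following lemma is the argument of Karchmer and Wigderson [14].

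**Lemma 3 (Interpolant Extraction from a Protocol).** *A separating protocol of cost $c$ with leaf formulas of size at most $\ell$ yields a Craig interpolant within $L$ of size $O(2^c\ell)$.*

*Proof.* For a node $v$, let $A_v$ and $B_v$ be the classes of models of side 0 and side 1 whose selections agree with the path to $v$. We define a formula that is true on $A_v$ and false on $B_v$. If one of the two classes is empty, take a truth constant. Otherwise, at a leaf take its formula. At a node of party 0 take the disjunction of the formulas of the children, and at a node of party 1 their conjunction. By the Löwenheim-Skolem theorem, the formula at the root is an interpolant. ∎

## 4 Histories and Stable Intervals

The parties could compare their models at quantifier depths $1,2,3,\dots$, but the number of classes to be described would grow by one exponential at each step. We therefore remember of each step only how it changes the set of types that occur in a class. Fix disjoint models $\mathfrak M_0,\mathfrak M_1$.

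**Definition 4 (Object, Type).**

(i) *For GF.* A *tuple* is a sequence of distinct elements of one structure. Each structure has its own empty tuple. *Subtuples* arise by deleting and reordering entries. Let $\bar c_s$ list the distinct values of $\bar x$ in $\mathfrak M_s$, in order of first occurrence.

- A tuple is *guarded* if it has length at most one, or is a subtuple of $\bar c_s$, or has all its entries in a single fact.
- It is an *object* if it has length at most one or has all its entries in a single $\sigma$-fact.
- The *type* $\mathrm{tp}(\bar a)$ of a guarded tuple of $\mathfrak M_s$ specifies $s$, the length, and which subtuples are objects. It also specifies the truth values of all atoms and all subformulas of $F_s$ under all assignments of their free variables to positions of $\bar a$.

(ii) *For FO².* The *objects* are the elements.

- The *type* $\mathrm{tp}(a)$ of an element of $\mathfrak M_s$ specifies $s$ and which variables of $\bar x$ have the value $a$. It also specifies the truth values at $a$ of all atoms and all subformulas of $F_s$ with at most one free variable.
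- For distinct $a,b$ in one structure, the *edge* $e(a,b)$ specifies which atoms $p(a,b)$ and $p(b,a)$ hold. Its restriction to $\sigma$ is the *$\sigma$-edge* $r(a,b)$.

Let $T$ be the set of all syntactically possible types. It does not depend on the models. Its size is doubly exponential for GF and singly exponential for FO². A guarded tuple has at most $(n+1)^n$ subtuples, and there are at most $4^n$ edges.

**Definition 5 (Refinement).** For a coloring $\chi$ of the objects, the coloring $\chi'$ is defined as follows:
$$\begin{array}{ll}
\text{GF:}&\chi'(\bar a)=\big(\chi(\bar a),\ \{\chi^*(\bar a\bar b)\mid \bar b\text{ nonempty},\ \bar a\bar b\text{ an object}\}\big),\\[2pt]
\text{FO}^2\text{:}&\chi'(a)=\big(\chi(a),\ \{(r(a,b),\chi(b))\mid b\ne a\text{ in the structure of }a\}\big).
\end{array}$$
Here $\chi^*(\bar d)$ lists the colors of all subtuples of $\bar d$, indexed by their positions.

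**Procedure 6 (Computation of Histories).**

INPUT: Models $\mathfrak M_0,\mathfrak M_1$ and a number $K$.

METHOD: Let $\chi_0(o)$ be the atomic $\sigma$-type of the object $o$. For $k=0,\dots,K-1$ define:

1. The *$k$-view* of $o$ is $\chi_k'(o)$ for GF and $\chi_k''(o)$ for FO².
2. The *label* $\mu_{k+1}(o)$ is the set of types of all objects, in either model, that have the same $k$-view as $o$.
3. $\chi_{k+1}(o)=(\chi_k(o),\mu_{k+1}(o))$.

We call $\chi_k(o)$ the *$k$-history* of $o$.

OUTPUT: For each side an *outcome*. It consists of the atomic $\sigma$-type of the values of $\bar x$, and of the list of objects formed from these values, given by their positions, with their $K$-histories. For FO² it also contains the set of all $K$-histories that occur in the model.

**Lemma 7 (Properties of Labels).** *Let $k\ge1$.*

1. *$\mathrm{tp}(o)\in\mu_k(o)$, and all types in $\mu_k(o)$ specify the atomic $\sigma$-type of $o$.*
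2. *If $t\in\mu_k(o)$, then some object of type $t$ has the same $(k-1)$-view as $o$, and hence the same $k$-history.*
3. *$\mu_{k+1}(o)\subseteq\mu_k(o)$. Hence the label of an object changes at most $|T|$ times.*

*Proof.* Items 1 and 2 restate the definitions. An object $o'$ with the same $k$-view as $o$ has the same $k$-history. So $\mathrm{tp}(o')\in\mu_k(o')=\mu_k(o)$, which gives item 3. ∎

There need not be a time at which all labels have stopped changing. We look instead for an interval in which the objects with constant label are representative of all objects.

**Definition 8 (Stable, Record).** An object is *stable* on an interval $J\subseteq[1,K]$ if its label is constant on $J$. The set $\mathrm{Rec}(J)$ of *records* on $J$ is defined as follows.

- *For GF.* A guarded tuple has a record if all its subtuples that are objects are stable on $J$. The record consists of its type and the labels of these subtuples.
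- *For FO².* The *sort* of a stable element is the pair of its type and its label. The records are these sorts and the triples $(\mathrm{sort}(a),e(a,b),\mathrm{sort}(b))$ for distinct stable elements $a,b$ of one structure.

The number $M$ of possible records is threefold exponential for GF and doubly exponential for FO².

**Lemma 9 (Stable Interval).** *Let $q\ge2$ and $K=q^{M+1}$. There is an interval $I\subseteq[1,K]$, divided into $q$ consecutive* blocks *of equal length, such that $\mathrm{Rec}(J)=\mathrm{Rec}(I)$ for every interval $J\subseteq I$ that contains a block.*

*Proof.* Passing to a subinterval can only add records. Start with $[1,K]$. As long as one of the $q$ blocks has more records than the current interval, pass to that block. This happens at most $M$ times. ∎

We call such intervals $J$ *long*. Note that each change of a label affects stability on at most one block. From now on, $K=q^{M+1}$, where
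$$q=2(n+1)^n|T|+1\ \text{ for GF},\qquad q=(g+1)(|T|+2)\text{ with }g=4^n2^{|T|}\ \text{ for FO}^2.$$
Thus $K$ is fourfold exponential for GF and threefold exponential for FO².

**Lemma 10 (Equal Outcomes).** *If the two outcomes are equal, then there are models of side 0 and side 1 that satisfy the same $L(\sigma)$-formulas with free variables among $\bar x$.*

This lemma is proven in Sects. 5 and 6. We first derive the theorem from it.

*Proof of Theorem 2.* Suppose that an interpolant exists. By Lemma 10 the outcomes differ for every pair of models.

The parties run Procedure 6 together. In round $k$ each sends, for every possible $k$-view, the set of types of its own objects with that view. Each can then compute the $(k+1)$-histories in its own model. Finally, party 0 sends its outcome.

*Cost.* By Lemma 7(3), a $k$-history is determined by an atomic $\sigma$-type and, for each $t\in T$, the last time at which $t$ belongs to the label. So there are at most $|T|(K+1)^{|T|}$ possible $k$-histories. This is fourfold exponential for GF and threefold exponential for FO². Each refinement adds one exponential. In both cases the number of possible views, and with it the cost of the protocol, is therefore fivefold exponential.

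*Leaf formulas.* We claim that each $k$-history is defined, on objects, by an $L(\sigma)$-formula that depends only on the messages. This is clear for $k=0$. Suppose the colors of $\chi$ are so defined. Then a color of $\chi'$ is defined by the formula of a color of $\chi$, conjoined with possibly negated formulas of the form
$$\begin{array}{ll}
\exists y\,(x\neq y\land \text{“}r(x,y)=r\text{”}\land\text{“}\chi(y)=\eta\text{”})&\text{for FO}^2,\\[2pt]
\bigvee_\alpha\exists\bar v\bar z\,(\alpha\land\text{“}\bar u\bar v\text{ are distinct”}\land\text{“}\chi^*(\bar u\bar v)=\pi\text{”})&\text{for GF}.
\end{array}$$
Here $\bar u$ are the free variables, and $\alpha$ ranges over the $\sigma$-atoms that contain $\bar u\bar v$, with further variables $\bar z$. If $\bar u\bar v$ is a single variable $v$, the guard $v=v$ is used instead. A $(k+1)$-history is defined by the disjunction of the $k$-views that lead to it. This proves the claim.

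Each round multiplies the size of these formulas by a fivefold exponential factor. After $K$ rounds the size is still fivefold exponential. The same bound holds for a formula stating that a model has the outcome sent by party 0; note that being an object is definable in $\mathrm{GF}(\sigma)$. We put this formula at the leaf. The protocol is then separating, and Lemma 3 applies. ∎

## 5 Craig Interpolation in the Guarded Fragment

*Proof of Lemma 10 for GF.* Let $I=[i,j]$ be as in Lemma 9, and let $\mathcal R=\mathrm{Rec}(I)$. This set is closed under restriction to subtuples. By the choice of $q$, for any two guarded tuples there is a block on which all objects among their subtuples are stable. This gives:

(★) If $\bar a$ has the record $\rho$ on $I$ and $\bar a\bar b$ is guarded, then $\mathcal R$ contains a record that has the type of $\bar a\bar b$ and extends $\rho$.

**The structures.** We build $\mathfrak N_s$ from a tree of *bags*, which are tuples of new elements that carry a record from $\mathcal R$.

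Choose a block on which all objects within $\bar c_0$ and $\bar c_1$ are stable. The root carries the record of $\bar c_s$ on that block and supplies the values of $\bar x$. For each bag, each subtuple $\bar a$ of it, and each record $\rho'\in\mathcal R$ that properly extends the record of $\bar a$, add a child $\bar a\bar b$ with record $\rho'$, where $\bar b$ is fresh.

The facts of $\mathfrak N_s$ are those asserted by the types of the bags. The domain is nonempty by (★). The bags that contain a given set of elements form a subtree, and adjacent bags agree on their common part. Hence every subtuple of a bag has a well-defined record, and it satisfies exactly the atoms asserted by its type.

**$\mathfrak N_s$ satisfies $F_s$.** We show by induction that each subformula of $F_s$, with its free variables assigned within a bag, has the truth value given by the type. Only the case $\exists\bar y\,(\alpha\land\varphi)$ needs an argument. Let $\bar a$ list the values of its free variables.

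- If the formula is true in $\mathfrak N_s$, then $\bar a$ and the witnesses lie in a common bag. The type of that bag is realized in $\mathfrak M_s$ and asserts $\alpha\land\varphi$, by induction. So the type of $\bar a$ asserts the formula.
- If the type of $\bar a$ asserts the formula, take a tuple of $\mathfrak M_s$ that has the record of $\bar a$ on $I$, and apply (★) to its witnesses. This provides witnesses in $\bar a$ or in a child.

**The structures are indistinguishable.** Let $Z$ consist of the pairs $(\bar a,\bar b)$ of subtuples of bags of $\mathfrak N_0$ and $\mathfrak N_1$ such that both records mark them as objects and give the same labels to all corresponding subtuples. The relation $Z$ is closed under passing to corresponding subtuples. By Lemma 7(1), related tuples have the same atomic $\sigma$-type.

Let $(\bar a,\bar b)\in Z$, and let $\bar a\bar c$ be a proper extension that has length one or lies in a $\sigma$-fact of $\mathfrak N_0$. Then $\bar a\bar c$ lies in a bag and is marked as an object. Let $\bar a^\circ\bar c^\circ$ be a tuple of $\mathfrak M_0$ with its record on $I$.

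The type $t$ of $\bar b$ belongs to the label of $\bar b$, which is $\mu_j(\bar a^\circ)$. By Lemma 7(2), some object $\bar b^\circ$ of type $t$ has the same $(j-1)$-view as $\bar a^\circ$. So there is an object $\bar b^\circ\bar d^\circ$ whose subtuples have the same $(j-1)$-histories as those of $\bar a^\circ\bar c^\circ$. These subtuples are stable on the long interval $[i,j-1]$, with the same labels as those of $\bar a\bar c$. Hence the record of $\bar b^\circ\bar d^\circ$ on that interval lies in $\mathcal R$ and extends the record of $\bar b$. The corresponding child $\bar b\bar d$ satisfies $(\bar a\bar c,\bar b\bar d)\in Z$.

The converse direction is symmetric. By induction on formulas, tuples related by $Z$ satisfy the same $\mathrm{GF}(\sigma)$-formulas.

Finally, a $\mathrm{GF}(\sigma)$-formula in $\bar x$ is a Boolean combination of atoms and existential formulas. Since the outcomes are equal, the two roots agree on atoms. For an existential formula, the values of its free variables either form a pair in $Z$, or are marked as an object on neither side. In the latter case no guard can hold, and the formula is false on both sides. ∎

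## 6 Craig Interpolation in the Two-Variable Fragment

In FO² any two elements must be joined by an edge, and equality prevents some elements from being duplicated. Following [9], we call the latter elements kings.

*Proof of Lemma 10 for FO².* Let $I=[i,j]$ be as in Lemma 9. Let $W$ be the set of elements that are stable on $I$, and $W_m$ the set of those with label $m$. We consider only labels with $W_m\neq\emptyset$. There are such labels, since every element is stable on some block. By Lemma 7(2), $W_m$ contains an element of each type in $m$. Since the outcomes are equal, $m$ contains types of both sides.

**Kings.** A sort is *royal* if exactly one element of $W$ has it. That element is a *king*. Two distinct elements of the same sort give rise to a record. Hence a king is also the only element of its sort on every long interval. The values of $\bar x$ are kings, since each is stable on some block and is the only element of its type. A label is *royal* if it is the label of a king, and *common* otherwise.

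(K) Let $m$ be royal. If $a$ has label $m$ throughout a long interval with last point $k$, then $a$ has the same $(k-1)$-view as every king with label $m$.

Indeed, by Lemma 7(2), some element with the type of the king has the $(k-1)$-view and the $k$-history of $a$. On the long interval it has the sort of the king, so it is the king.

In particular, all kings with label $m$ have the same $j$-history. For $k\in I$, let $X_m(k)$ be the set of elements that share their $k$-history. These sets decrease with $k$ and contain $W_m$. Their members have label $m$ on $[i,k]$. For any element $a$ put
$$S_k(a,m)=\{r(a,b)\mid b\in X_m(k),\ b\ne a\text{ in the structure of }a\}.$$
This set decreases with $k$, and it is determined by $\chi_l'(a)$ for any $l\ge k$.

**Classes.** The new elements will be grouped into *classes*. Each class has a label and a set of *templates* from $\mathfrak M_0$ and $\mathfrak M_1$. Group the blocks of $I$ into $g+1$ *windows* of $|T|+2$ consecutive blocks.

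- For each royal label $m$ there is a *royal class* $U_m$ with label $m$ and templates $W_m$.
- For each $w\in W$ with a common label $m$ there is a *common class* $U_w$ with label $m$. The set of pairs $(m',r)$ with $r\in S_k(w,m')$ decreases with $k$ and has at most $g$ members. So it is constant on some window. Call the first $|T|+1$ blocks of that window the *blocks of $U_w$*, and let $k_w$ be their last point. The templates of $U_w$ are the elements that have the same color as $w$ under $\chi_{k_w}'$.

The templates of $U_w$ have label $m$ on $[i,k_w]$, so none is a king. For $k\le k_w$ they have the same sets $S_k$ as $w$. By Lemma 7(2) at time $k_w+1$, every type in $m$ occurs among them.

The structure $\mathfrak N_s$ consists of the kings of $\mathfrak M_s$ and, for each class, countably infinitely many copies of each of its other templates from $\mathfrak M_s$. We write $a^\circ$ for the template of $a$; a king is its own template. An element inherits the type of its template, and with it the atoms in one variable. The variables $\bar x$ keep their values.

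**Edges.** For classes $U,V$ we define a set $S(U,V)$ of $\sigma$-edges. If both are royal or both are common, with labels $m$ and $m'$, let
$$S(U,V)=\{r(a,b)\mid a\in W_m,\ b\in W_{m'}\text{ distinct elements of one structure}\}.$$
For the mixed case let $S(U_w,U_m)=S_{k_w}(w,m)$, and let $S(U_m,U_w)$ consist of the converses.

Let $a\in U$ and $b\in V$ be distinct elements of $\mathfrak N_s$. If one of them is a king, they *inherit* the edge $e(a^\circ,b^\circ)$. Its $\sigma$-part lies in $S(U,V)$ by definition.

If neither is a king, call an edge $e$ *permitted* for them if its $\sigma$-part lies in $S(U,V)$ and the triple $(\mathrm{tp}(a),e,\mathrm{tp}(b))$ is realized by two distinct elements of $\mathfrak M_s$. A permitted edge always exists. In the mixed case take $e(a^\circ,b^\circ)$. In the other cases the two sorts are not royal, so they are realized by two distinct elements of $W$, and we take the edge between these.

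We assign permitted edges so that the following holds: for each non-king $a$, each class $V$, each non-king template of $V$ on the side of $a$, and each edge $e$ permitted for them, some copy of that template in $V$ is joined to $a$ by $e$. These are countably many requirements. They can be met one at a time, because there are infinitely many copies. All remaining pairs receive an arbitrary permitted edge.

**Claim 1.** *For every $a\in U$ and every $r\in S(U,V)$ there is a $b\in V$, $b\neq a$, with $r(a,b)=r$.*

Let $m$ and $m'$ be the labels of $U$ and $V$.

*Case 1: $U$ and $V$ are common.* Here $r=r(a_0,b_0)$ with $a_0\in W_m$ and $b_0\in W_{m'}$. By Lemma 7(2), some $a'$ with the type of $a$ has the $(j-1)$-view of $a_0$. So there is a $b'$ with $r(a',b')=r$ and $\mathrm{tp}(b')\in m'$. The class $V$ has a template of this type, and $e(a',b')$ is permitted.

*Case 2: $V$ is royal.* We have $r\in S_k(a^\circ,m')$ for some $k$ such that $[i,k]$ is long. If $U=U_w$, take $k=k_w$. If $U$ is royal, take $k=j-1$ and use that by (K) all members of $W_m$ have the same $(j-1)$-view. So $r=r(a^\circ,b')$ for some $b'\in X_{m'}(k)$.

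- If the sort of $b'$ on $[i,k]$ is royal, then $b'$ is a king of $V$ and the edge is inherited.
- If that sort is not royal and $a$ is not a king, then $e(a^\circ,b')$ is permitted for a template of $V$ with that sort.
- If that sort is not royal and $a$ is a king, then the record of $(a^\circ,b')$ on $[i,k]$ is realized in $W$. The first component of the realizing pair is $a^\circ$, and the second is a template of $V$. The edge is inherited.

*Case 3: $U$ is royal and $V=U_w$.* Put $k=k_w$. By the choice of the window, $S_k(w,m)=S_{k+1}(w,m)$. So $r=r(a_0,w)$ for some $a_0\in X_m(k+1)$. By (K), $a_0$ and $a^\circ$ have the same $k$-view, that is, the same color under $\chi_k''$. Hence $r=r(a^\circ,b')$ for some $b'$ with $\chi_k'(b')=\chi_k'(w)$. This $b'$ is a template of $V$, and $e(a^\circ,b')$ is inherited or permitted.

**Claim 2.** *For every $a$ in $\mathfrak N_s$ and every $b'\ne a^\circ$ in $\mathfrak M_s$ there is a $b\neq a$ in $\mathfrak N_s$ with $\mathrm{tp}(b)=\mathrm{tp}(b')$ and $e(a,b)=e(a^\circ,b')$.*

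Let $a\in U$. Choose a block on which $b'$ is stable. If $U$ is common, choose it among the $|T|+1$ blocks of $U$. On this block $a^\circ$ has the label of $U$. Let $m'$ be the label of $b'$ there. If the sort of $b'$ is royal, then $b'$ is a king and the edge is inherited. Otherwise there are three cases.

- *$U$ is royal.* The record of $(a^\circ,b')$ is realized by a pair $(a_1,b_1)$ in $W$. The element $b_1$ is a template of $V=U_{m'}$ or of $V=U_{b_1}$, and $r(a_1,b_1)\in S(U,V)$. If $a$ is a king, then $a_1=a^\circ$ and the edge is inherited. Otherwise it is permitted.
- *$U$ and $m'$ are common.* The record of $(a^\circ,b')$ is realized in $W$. So the edge is permitted towards any class with label $m'$.
- *$U$ is common and $m'$ is royal.* Let $k$ be the last point of the block. By (K), $b'\in X_{m'}(k)$. Hence $r(a^\circ,b')\in S_k(a^\circ,m')$, which equals $S(U,U_{m'})$ by the choice of the window. So the edge is permitted.

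**Conclusion.** We show by induction that each subformula of $F_s$ with at most one free variable has, at every element of $\mathfrak N_s$, the truth value given by its type. Consider $\exists y\,\varphi(x,y)$. By induction, the truth of $\varphi$ at $(a,a)$ is determined by $\mathrm{tp}(a)$. Its truth at distinct $a,b$ is determined by $(\mathrm{tp}(a),e(a,b),\mathrm{tp}(b))$. Every such triple in $\mathfrak N_s$ occurs in $\mathfrak M_s$. By Claim 2, every triple that starts at $a^\circ$ in $\mathfrak M_s$ occurs at $a$. This completes the induction. The values of $\bar x$ keep their types and their edge, so $\mathfrak N_s$ satisfies $F_s$.

Now relate an element of $\mathfrak N_0$ to an element of $\mathfrak N_1$ if they belong to the same class. Every class has elements on both sides, and related elements have the same atomic $\sigma$-type. By the construction and Claim 1, the $\sigma$-edges from any element of $U$ into $V$ are exactly those in $S(U,V)$. By induction on formulas, two assignments to $x,y$ that are related componentwise and have the same atomic $\sigma$-type satisfy the same $\mathrm{FO}^2(\sigma)$-formulas. Since the outcomes are equal, this applies to the values of $\bar x$. ∎

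## 7 Craig Interpolation: Related Work

Sets of types that occur together in a bisimulation class are the *mosaics* of Jung and Wolter [13]. Our labels approximate them at finite depth, and Sects. 5 and 6 adapt the model constructions of [8, 9, 13]. The constructions in [13] start from an exact bisimulation. Here histories and stable intervals take its place.

Jung, Kołodziejski and Wolter gave elementary constructions for description logics [11]. For hybrid modal logics they obtained matching upper and lower bounds of up to threefold exponential size [12]. Their method eliminates sets of mosaics and builds separating formulas along the way. Communication protocols are an established route to propositional interpolants [15].

One may also leave the fragment. Guarded inputs always have interpolants in the guarded negation fragment, with doubly exponential size under sharing of subformulas [3]. For FO² there is no comparable decidable extension, under natural closure conditions [6].

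## 8 Undecidability of Craig-Lyndon and Access Interpolation

We recall access interpolants from [4], in the formulation of [20].

**Definition 11 (Access Interpolant).** *RQFO formulas* are built from $\top$ and $\bot$ by $\land$, $\lor$, $\exists\bar v\,(\alpha\land\varphi)$ and $\forall\bar v\,(\lnot\alpha\lor\varphi)$. Here $\alpha$ is a predicate atom that contains the possibly empty tuple $\bar v$, so literals are special cases. Negation of an RQFO formula is understood as pushed inwards.

The *binding pattern* of a quantification consists of its kind, the predicate of $\alpha$, and the set of *input positions*, which are those not occupied by $\bar v$. A pattern is *covered* by one with the same kind and predicate whose input positions form a subset of its own.

An *access interpolant* of RQFO sentences $F,G$ is an RQFO sentence that is a Craig-Lyndon interpolant, whose existential patterns are covered by patterns of $G$, and whose universal patterns are covered by patterns of $F$.

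**Theorem 12 (Undecidability).** *Each of the following problems is undecidable, and complete for the recursively enumerable sets.*

1. *Do two given GF sentences have a Craig-Lyndon interpolant within GF?*
2. *Do two given FO² sentences have a Craig-Lyndon interpolant within FO²?*
3. *Do two given guarded RQFO sentences have a guarded access interpolant?*

*This holds for inputs without equality, whether or not equality is allowed in interpolants. It also holds if all inputs are required to have one fixed sentence of $\mathrm{GF}\cap\mathrm{FO}^2$ as a Craig interpolant.*

A *domino system* is a finite nonempty set $D$ with binary relations $\mathrm{Hor}$ and $\mathrm{Ver}$. A *tiling* of a grid assigns members of $D$ to its points so that horizontal neighbors are in $\mathrm{Hor}$ and vertical neighbors are in $\mathrm{Ver}$. By Berger's theorem [5], the systems that do not tile $\mathbb N\times\mathbb N$ form a complete recursively enumerable set. By compactness, a system tiles $\mathbb N\times\mathbb N$ if and only if it tiles $\mathbb Z\times\mathbb N$.

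The formulas will describe only the columns of a tiling. A row arises as a path that alternates between two models, along the relation which witnesses that no interpolant exists. For $\varphi$ with one free variable we write $\Diamond_R\varphi$ for $\exists y\,(R(x,y)\land\varphi(y))$ and $\Box_R\varphi$ for $\forall y\,(R(x,y)\to\varphi(y))$, exchanging $x$ and $y$ when these are nested.

**Definition 13 (Sentences for a Domino System).** A *color* is a pair $(p,d)$ with a *position* $p\in\mathbb Z_4$ and $d\in D\cup\{*\}$. Its *side* is $p\bmod 2$. Colors $(p,d)$ and $(p+1,d')$ are *compatible* with each other if $d=d'=*$ or $(d,d')\in\mathrm{Hor}$.

The common predicates are the unary $B$, the binary $E,R_0,R_1$, and a unary $P_c$ for each color $c$ of side 0. Each color $c$ has a unary predicate $C_c$ that is private to its side. For $s\in\{0,1\}$, the sentence $F_s$ is the conjunction of the following, for all colors of side $s$.

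- **(A1)** $\exists x\,B(x)$ and $\forall x\,(B(x)\to C_{s,*}(x)\lor C_{s+2,*}(x))$.
- **(A2)** $\forall x\,(C_{p,d}(x)\to\Diamond_E\top\land\Box_E\bigvee_{d'}C_{p,d'})$. Here $d'$ ranges over $D$ if $d=*$, and over the $d'$ with $(d,d')\in\mathrm{Ver}$ otherwise.
- **(A3)** $\forall x\,(C_{p,*}(x)\to\Box_{R_{1-s}}^3\,C_{p+2,*})$.
- **(A4)** For GF, with a private ternary predicate $\Delta_s$:
$$\forall x\,\big(C_{p,*}(x)\to\exists yz\,(\Delta_s(x,y,z)\land R_s(x,y)\land R_s(y,z)\land R_s(z,x))\big).$$
For FO², with private unary predicates $A_p,A_p'$: the sentences $\exists x\,A_p(x)$, $\exists x\,A'_p(x)$ and
$$\forall xy\,\big((C_{p,*}(x)\land A_p(y))\lor(A_p(x)\land A'_p(y))\lor(A'_p(x)\land C_{p,*}(y))\to R_s(x,y)\big).$$
- **(A5)** For $s=0$: $\forall x\,(C_c(x)\to P_c(x)\land\bigwedge_{c'\ne c}\lnot P_{c'}(x))$. For $s=1$: $\forall x\,(C_{c'}(x)\to\lnot P_c(x))$ whenever $c$ and $c'$ are not compatible.

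Put $F=F_0$ and $G=\lnot F_1$.

Both versions of (A4) imply that each element of color $(p,*)$ lies on a closed $R_s$-walk of length three. The GF version of $F$ and $G$ is in RQFO form. Every $P_c$ occurs in $G$, and it occurs there only positively.

With $P=P_{(0,*)}$, the sentence
$$\forall x\,\big(B(x)\to(P(x)\to\Box_{R_1}^3\lnot P)\land(\lnot P(x)\to\Box_{R_1}^3P)\big)$$
is a Craig interpolant for every domino system. It follows from $F_0$ by (A1), (A3) and (A5), and it contradicts $F_1$ by (A1) and (A4).

**Lemma 14 (A Tiling Excludes Interpolants).** *If the system tiles $\mathbb Z\times\mathbb N$, then $F$ and $G$ have no Craig-Lyndon interpolant in FO² or in GF.*

*Proof.* We define a model $\mathfrak M_s$ of $F_s$ with the following elements.

- Two *base elements* $b_s$ and $b_{s+2}$. They form $B$, and $b_p$ has color $(p,*)$.
- The grid points $(i,j)$ with $i\equiv s\pmod 2$. The point $(i,j)$ has color $(i\bmod4,d)$, where $d$ is its tile. The $E$-edges lead from $b_{i\bmod 4}$ to $(i,0)$ and from $(i,j)$ to $(i,j+1)$.
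- Eight further elements without color. Four of them complete two disjoint directed $R_s$-triangles, one through each base element. The other four complete a directed $R_{1-s}$-hexagon on which the two base elements are opposite.

The private predicates of (A4) are interpreted by the triangles. In $\mathfrak M_0$, $P_c$ holds at the elements of color $c$. In $\mathfrak M_1$, it holds at the elements whose color is compatible with $c$. Clearly $\mathfrak M_s\models F_s$.

The non-grid elements fall into five *layers*: the base elements and, for each of $R_0$ and $R_1$, the elements one step and two steps after a base element. Each layer has two elements in each structure. Let $Z\subseteq\mathfrak M_0\times\mathfrak M_1$ relate all elements of the same layer, and let it relate $(i,j)$ to $(i\pm1,j)$. Every element then has exactly two partners. The following properties are immediate from the construction.

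1. If $(a,b)\in Z$, then $B(a)\Leftrightarrow B(b)$, and $P_c(a)\Rightarrow P_c(b)$ for all $c$.
2. If $(a,b)\in Z$, each incoming or outgoing $E$-, $R_0$- or $R_1$-edge at one of $a,b$ is matched by an edge of the same kind at the other, with related endpoints.
3. With respect to $E,R_0,R_1$ there are no loops, and two elements are joined by at most one edge.
4. No element is equal or adjacent to both partners of an element.

Let $(a,b)\in Z$ and $a'\in\mathfrak M_0$. Then $a'$ has a partner $b'$ such that $(a,a')$ and $(b,b')$ agree on equality and on $E,R_0,R_1$. For $a'$ adjacent to $a$ this follows from 2 and 3, and for $a'$ distinct from and not adjacent to $a$ it follows from 4. The same holds with the structures exchanged.

By induction on formulas in negation normal form, every FO² sentence over the common predicates in which all $P_c$ occur only positively is preserved from $\mathfrak M_0$ to $\mathfrak M_1$. No such sentence is therefore an interpolant.

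Finally, every subformula of a GF sentence over unary and binary predicates has at most two free variables. Such a sentence becomes an FO² sentence by renaming variables. ∎

**Lemma 15 (Without a Tiling There Is an Interpolant).** *If the system does not tile $\mathbb N\times\mathbb N$, then $F$ and $G$ have an equality-free Craig-Lyndon interpolant in $\mathrm{GF}\cap\mathrm{FO}^2$. For the GF version it is an access interpolant.*

*Proof.* Call a formula *admissible* if it is built from $\top$, $\bot$ and the $P_c(x)$ by $\land$, $\lor$, $\Diamond_E$, $\Box_E$, $\Diamond_{R_0}$ and $\Box_{R_1}$. An *admissible sentence* is a positive Boolean combination of sentences $\exists x\,(B(x)\land\varphi)$ with admissible $\varphi$.

Inspection of (A1)–(A5) shows that admissible sentences use only polarities common to $F$ and $G$. Their existential patterns occur in $G$, by (A1), (A2), (A3) and (A5). Their universal patterns occur in $F$, by (A2) and (A3). So it suffices to construct a tiling under the assumption that no admissible sentence is an interpolant.

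Under this assumption, compactness yields $\mathfrak M_0\models F_0$ and $\mathfrak M_1\models F_1$ such that every admissible sentence true in $\mathfrak M_0$ is true in $\mathfrak M_1$. We may take both structures $\omega$-saturated. Call $a\in\mathfrak M_0$ and $b\in\mathfrak M_1$ *linked* if every admissible formula true at $a$ is true at $b$. Saturation gives the following in the usual way.

- Some element of $B$ in $\mathfrak M_0$ is linked to an element of $B$ in $\mathfrak M_1$.
- Let $u\in\mathfrak M_s$ be linked to $v\in\mathfrak M_{1-s}$, and let $R\in\{E,R_s\}$. Then every $R$-successor of $u$ is linked to an $R$-successor of $v$.

Moreover, by (A5), any colors of two linked elements are compatible.

*The base row.* By (A1) there are linked elements $u_0,u_1$ with colors $(p,*)$ and $(p+1,*)$ for some $p$. Suppose that $u_i$ and $u_{i+1}$ are linked and have colors $(p+i,*)$ and $(p+i+1,*)$. Let $u_{i+1}\in\mathfrak M_s$. By (A4), it lies on a closed $R_s$-walk of length three. Matching this walk from $u_i$ leads to an element $u_{i+2}$ that is linked to $u_{i+1}$. By (A3) for side $1-s$, this element has color $(p+i+2,*)$. We obtain an infinite sequence $u_0,u_1,\dots$ in which consecutive elements are linked and $u_i$ has a color with position $p+i$.

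*Further rows.* Let such a sequence be given, with colors $(p+i,d_i)$. By (A2), choose an $E$-successor $u_0'$ of $u_0$. Then choose in turn an $E$-successor $u'_{i+1}$ of $u_{i+1}$ that is linked to $u_i'$. By (A2), $u_i'$ has a color $(p+i,d_i')$ with $d_i'\in D$, and $(d_i,d_i')\in\mathrm{Ver}$ unless $d_i=*$. Compatibility gives $(d_i',d_{i+1}')\in\mathrm{Hor}$.

Iterating this step, the rows after the base row form a tiling of $\mathbb N\times\mathbb N$. ∎

*Proof of Theorem 12.* Every access interpolant is a Craig-Lyndon interpolant. Hence Lemmas 14 and 15 reduce the non-existence of a tiling to each of the three problems. The problems are recursively enumerable, since it is decidable whether a given sentence is an interpolant of the required kind. ∎

**Corollary 16 (No Computable Size Bound).** *For none of the three problems is there a computable function of the input size that bounds the size of a smallest interpolant whenever one exists.*

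*Proof.* Checking all candidates up to the bound would decide the problem. ∎

## 9 Craig-Lyndon and Access Interpolation: Refinements and Related Work

### 9.1 Application to Query Reformulation

By Theorem 2, a query of GF or FO² that has a reformulation in the fragment, under constraints from the fragment, has one of elementary size.

Monotone reformulation behaves differently. If $F\models G$, the formulas equivalent to the query $G$ under the constraint $G\to F$ are exactly the $H$ with $F\models H\models G$. By Lemmas 14 and 15, it is therefore undecidable whether a query has a reformulation in the fragment that uses a given vocabulary and is positive in given unary predicates. By the finite model property, both statements also hold over finite databases.

### 9.2 Hybrid Logic

Lemmas 14 and 15 remain valid if (A4) is replaced by the requirement that $C_{p,*}\to(i_p\land\Diamond^3_{R_s}i_p)$ holds everywhere, for a private nominal $i_p$. Thus the existence of Craig-Lyndon interpolants is also undecidable for modal logic with nominals and the universal modality. The corresponding problem for Craig interpolants is decidable [2].

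### 9.3 Related Work

Using a bisimulation as one dimension of a grid has led to undecidability of Craig interpolant existence for extensions of FO² by equivalence relations [21] and by counting [16]. Theorem 12 needs no such extension. The relation $Z$ preserves the $P_c$ in one direction only, like a directed simulation [18]. It therefore cannot be closed to an equivalence relation, and its connected components can carry entire rows.

Kuperberg [17] used overlapping monotone labels in a similar way, to prove that positive first-order definability of regular languages is undecidable. The triangles in (A4) follow the standard counterexamples to interpolation in GF [10, 13].

## 10 Conclusion

Extraction from proofs, as in [20], treats Craig, Craig-Lyndon and access interpolation in much the same way. They separate once the interpolant has to stay in the guarded or the two-variable fragment. Craig interpolants can then be computed in elementary time whenever they exist. For the other two forms existence is undecidable, and no computable size bound holds.

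Three questions remain open:

1. What is the exact height of the tower in Theorem 2? We have not proven a lower bound.
2. Does the theorem extend to formulas with constants?
3. Which restrictions on the inputs make the existence of guarded Craig-Lyndon or access interpolants decidable?
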